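\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\KN}{\mathbin{\bigcirc\mspace{-15mu}\wedge\mspace{3mu}}}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\p}{\partial}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}

\title{Optimal boundary conditions for gluing metrics of positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ and $\tilde g$ be metrics on a compact manifold which agree along the boundary and satisfy a convex positivity condition on the curvature. We ask when $g$ can be changed into $\tilde g$ near the boundary, by a deformation that preserves the condition and is small in H\"older norm. We show that a first-order condition on the difference of the second fundamental forms is always necessary. It is also sufficient for every cone preserved by Hamilton's ODE, for every cone implying positive Ricci curvature, and for every cone in dimension three. In each dimension $n\geq5$, however, we show that it is not sufficient in general. We also deform families of metrics to metrics with totally geodesic boundary.
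\end{abstract}

\maketitle

\section{Introduction}

This paper is about how far the second fundamental form of a boundary can be changed, within a thin collar, without losing positivity of curvature. Gromov and Lawson \cite{GL} doubled manifolds of positive scalar curvature along mean-convex boundaries, and Perelman \cite{Per} glued manifolds of positive Ricci curvature along convex corners. Related smoothings are used in Miao's positive mass theorem with corners \cite{Miao} and in the counterexample of Brendle, Marques and Neves \cite{BMN} to Min-Oo's conjecture. Schlichting \cite{Sch} and Chow \cite{Chow} treated the curvature operator and the isotropic curvature conditions. Intermediate curvatures were studied in \cite{CJW,RW}, and spaces of metrics in \cite{BH23}. Recently, Frerichs \cite{Fre} unified these gluing theorems in the language of curvature cones.

Each of these results provides a sufficient condition on the boundary. Our goal is to find out whether these conditions are necessary, and whether a single rule gives the right boundary condition for every convex cone. Throughout, $M$ is a compact manifold of dimension $n\geq3$ with smooth boundary.

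\begin{definition}
A \emph{curvature cone} is an open, convex, $O(n)$-invariant cone $\cC$ of algebraic curvature tensors on $\R^n$ which contains the curvature tensor $I$ of the unit sphere and is not the whole space. We write $K$ for its closure. A metric \emph{satisfies} $\cC$ if its curvature tensor lies in $\cC$ at every point.

Let $g$ be a metric on $M$, and let $\tilde g$ be a metric defined near $\p M$ with $\tilde g=g$ at each point of $\p M$. Suppose that both satisfy $\cC$.
\begin{itemize}
\item[(i)] We say that $\tilde g$ can be \emph{glued into} $g$ if, for every neighborhood $U$ of $\p M$, there are smooth metrics $\{\hat g_\lambda\}_{\lambda>\lambda^*}$ satisfying $\cC$ such that $\hat g_\lambda=g$ outside $U$, $\hat g_\lambda=\tilde g$ near $\p M$, and $\hat g_\lambda\to g$ in $C^\alpha$ for all $\alpha\in(0,1)$.
\item[(ii)] For a fixed $\alpha\in(0,1)$, an \emph{$\alpha$-approximation} is a sequence of smooth metrics on $M$ with curvature in $K$, each equal to $\tilde g$ near $\p M$, which converges to $g$ in $C^\alpha$.
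\end{itemize}
\end{definition}

The property in (i) is the conclusion of \cite[Main Theorem 1]{Chow}. It implies that $\alpha$-approximations exist for every $\alpha$.

Let $\nu$ be the inward unit conormal of $\p M$, and let $A_g(X,Y)=\nu(\nabla_XY)$ be the second fundamental form. We extend forms on $T(\p M)$ by zero in the normal direction, and put
\[
B=A_g-A_{\tilde g},\qquad \cN=\{D\KN\nu^2: D\text{ a symmetric form on }T(\p M)\}.
\]
Here $\nu^2=\nu\otimes\nu$, and $\KN$ is the Kulkarni--Nomizu product. We consider two conditions, each imposed at every point of $\p M$:
\begin{gather}
B\KN\nu^2\in K,\label{first}\\
(1-s)R_g+sR_{\tilde g}+\tfrac12s(1-s)\,B\KN B\in\cC+\cN\quad\text{for all }s\in[0,1].\label{second}
\end{gather}
The tensor in \eqref{first} is the singular part of the curvature of the Lipschitz metric obtained by joining $g$ to $\tilde g$.

\begin{maintheorem}\label{T1}
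Let $\cC$ be any curvature cone, and let $g,\tilde g$ be as above.
\begin{itemize}
\item[(i)] If there is an $\alpha$-approximation for some $\alpha>0$, then \eqref{first} holds.
\item[(ii)] If \eqref{first} and \eqref{second} hold, then $\tilde g$ can be glued into $g$.
\item[(iii)] Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $K$ is preserved by Hamilton's ODE $\frac{d}{d\tau}R=Q(R)$;
\item[(b)] $\cC$ implies positive Ricci curvature;
\item[(c)] $\cC$ contains $g\KN\nu^2$;
\item[(d)] $n=3$.
\end{itemize}
Then $\tilde g$ can be glued into $g$ if and only if \eqref{first} holds.
\end{itemize}
\end{maintheorem}

Case (a) contains all five conditions of \cite{Chow}; see \cite{Bre} for their definitions and their invariance under the ODE. For these, gluing is possible \emph{if and only if}
\begin{itemize}
\item $B\geq0$, for positive curvature operator, PIC2 and PIC1;
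\item $B(X,X)+B(Y,Y)\geq0$ for all orthonormal $X,Y\in T(\p M)$, for PIC;
\item $\tr B\geq0$, for positive scalar curvature.
\end{itemize}
No sign is required of $A_g$ or $A_{\tilde g}$ separately. Case (a) also contains Wilking's cones \cite{Wil}. Case (b) contains positive sectional and intermediate Ricci curvature. Case (c) contains $k$-positive Ricci curvature and the intermediate curvatures of \cite{CJW}.

The closest earlier work is that of Frerichs \cite{Fre}. He proves gluing when $B\geq0$ and $\cC$ contains the positive curvature operators, and under \eqref{first} in case (c). His general gluing theorem also covers PIC with two-convex $B$, and he allows families and noncompact boundaries. We claim no novelty for sufficiency in these cases. What Main Theorem \ref{T1} adds is necessity for every cone, a sufficient condition with no structural hypothesis on the cone, and the exact criterion for the whole of (a)--(d). Necessity was known for sectional and Ricci curvature through synthetic methods \cite{Kos,Ket}. For smooth limit metrics, stability of curvature bounds under $C^0$ convergence is known for scalar curvature \cite{Gro,Bam} and for certain cones preserved by the Ricci flow \cite{Ric}.

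In view of Main Theorem \ref{T1}, it is natural to conjecture that \eqref{first} is sufficient for every curvature cone. This is false.

\begin{maintheorem}\label{T2}
Let $n\geq5$. There are a curvature cone $\cC$ containing all positive curvature operators, and two metrics $g,\tilde g$ of constant positive curvature on the closed $n$-ball which agree at each boundary point, such that \eqref{first} holds but there is no $\alpha$-approximation for any $\alpha>\frac23$. In particular, $\tilde g$ cannot be glued into $g$.
\end{maintheorem}

Thus the quadratic term in \eqref{second} reflects a real obstruction, whatever construction is used. A related phenomenon is known for \emph{upper} curvature bounds; see \cite{WZ} and the work of Kosovski\u{\i} discussed there. We do not know whether \eqref{first} is sufficient for every cone when $n=4$, or whether the exponent $\frac23$ can be lowered. Outside (a)--(d) we do not obtain an exact criterion.

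The construction behind Main Theorem \ref{T1} also works in families. This gives the following form of \cite[Main Theorem 2]{Chow}.

\begin{maintheorem}\label{T3}
Let $\cC$ be as in one of {\rm(a)--(d)}. Let $\mathcal X$ be the space of metrics on $M$ which satisfy $\cC$ and $A_g\KN\nu^2\in K$, with the $C^\infty$ topology. Let $\mathcal X_0$ be the subspace of metrics with totally geodesic boundary.
\begin{itemize}
\item[(i)] Every $g\in\mathcal X$ is a limit, in $C^\alpha$ for all $\alpha\in(0,1)$, of metrics in $\mathcal X_0$ which agree with $g$ outside a prescribed neighborhood of $\p M$.
\item[(ii)] The inclusion $\mathcal X_0\subset\mathcal X$ is a weak homotopy equivalence.
\end{itemize}
\end{maintheorem}

Comparisons of boundary conditions as in (ii) are due to B\"ar and Hanke \cite{BH23} for scalar curvature, and to Frerichs \cite{Fre} in case (c).

The metrics $\hat g_\lambda$ are defined by \eqref{ghat} in Section 3, using a logarithmic cutoff as in \cite{BMN,BH22}. Necessity rests on an elliptic estimate in Section 4. The obstruction in Main Theorem \ref{T2} comes from the quadratic Gauss--Bonnet integrand. That argument is modelled on the weak continuity of Hessian measures \cite{TW}, and on the use of mollification in \cite{CDS}, where the exponent $\frac23$ also appears.

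\section{Auxiliary Results}

Our sign convention makes $R_{ijij}$ a sectional curvature, and
\[
(S\KN T)_{ijkl}=S_{ik}T_{jl}+S_{jl}T_{ik}-S_{il}T_{jk}-S_{jk}T_{il}.
\]
We write $\omega^2=\omega\otimes\omega$ for a form of any degree. If $B=\sum b_i(e^i)^2$ in an orthonormal basis of $\nu^\perp$, then
\begin{equation}\label{diag}
B\KN\nu^2=\sum_i b_i(e^i\wedge\nu)^2,\qquad \tfrac12B\KN B=\sum_{i<j}b_ib_j(e^i\wedge e^j)^2 .
\end{equation}
For any symmetric $S$, the tensor $S\KN\nu^2$ depends only on $S|_{\nu^\perp}$. The space $\cN$ consists of the curvature tensors whose components with at most one normal index vanish.

In local coordinates,
\begin{equation}\label{coord}
(R_g)_{ijkl}=(\cL g)_{ijkl}+g_{pq}(\Gamma^p_{jk}\Gamma^q_{il}-\Gamma^p_{ik}\Gamma^q_{jl}),
\end{equation}
where
\[
(\cL u)_{ijkl}=\tfrac12(\p_j\p_ku_{il}+\p_i\p_lu_{jk}-\p_i\p_ku_{jl}-\p_j\p_lu_{ik}).
\]
If $t$ is one of the coordinates, then $\p_t^2g$ enters $R_g$ only through the term $-\frac12\p_t^2g\KN dt^2$.

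Let $\cR_g=a(g)R_g$ be the array of components of $R_g$ in the orthonormal frame $g^{-1/2}\p_i$. The linear map $a(g)$ depends smoothly on the matrix $g$, and $a(\delta)=\id$ for the Euclidean metric $\delta$. We also put
\[
V_g^k=g^{ij}\Gamma^k_{ij}=-\Delta_gx^k.
\]
Near $\p M$, we use coordinates $(x,t)$ on a collar $\p M\times[0,t_0]$.

\begin{lemma}\label{gauss}
Let $g'$ be a metric with $g'=g$ at each point of $\p M$. Then, along $\p M$,
\begin{gather}
A_{g'}=A_g-\tfrac12|dt|_g\,\p_t(g'-g)|_{T(\p M)},\label{Aform}\\
R_{g'}\equiv R_{\p M}-\tfrac12A_{g'}\KN A_{g'}+\mathcal DA_{g'}\pmod{\cN}.\label{GC}
\end{gather}
Here $\mathcal D$ is a linear differential operator independent of $g'$, and only those components of $\mathcal DA_{g'}$ with exactly one normal index can be nonzero. In particular, $g^s=(1-s)g+s\tilde g$ satisfies
\begin{equation}\label{interp}
R_{g^s}\equiv(1-s)R_g+sR_{\tilde g}+\tfrac12s(1-s)B\KN B\pmod{\cN}.
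\end{equation}
\end{lemma}

\begin{proof}
For tangential indices, $(A_g)_{ab}=|dt|_g^{-1}\Gamma^t_{ab}$. The tangential derivatives of $g'-g$ vanish on $\p M$, which gives \eqref{Aform}. Formula \eqref{GC} expresses the Gauss and Codazzi equations. Finally, $A_{g^s}=(1-s)A_g+sA_{\tilde g}$ by \eqref{Aform}, so
\[
A_{g^s}\KN A_{g^s}=(1-s)A_g\KN A_g+sA_{\tilde g}\KN A_{\tilde g}-s(1-s)B\KN B.\qedhere
\]
\end{proof}

Let $\Lambda=K\cap(-K)$, and let $\pi$ be the orthogonal projection onto $\Lambda^\perp$. Since $\cC$ is an open convex cone, $\cC+K\subset\cC$.

\begin{lemma}\label{cone}
There is a constant $c>0$ such that $|\pi R|\leq c\scal(R)$ for all $R\in K$. Moreover, either $K=\{\scal\geq0\}$, or the following holds: if $\xi\ne0$ and $\pi(D\KN\xi^2)=0$, then $D|_{\xi^\perp}=0$.
\end{lemma}

\begin{proof}
The average of $R$ over $O(n)$ is $\frac{\scal(R)}{n(n-1)}I$. If $R\in K$ had negative scalar curvature, we would get $-I\in K$ and so $0\in\cC$, which is excluded.

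Suppose that $R\in K$ and $\scal(R)=0$. A linear functional which is nonnegative on $K$ is nonnegative on the orbit of $R$ and has mean zero there, so it vanishes at $R$. Hence $-R\in K$. Thus $\Lambda=K\cap\{\scal=0\}$, and $\scal$ is positive on the nonzero elements of the closed cone $\pi K=K\cap\Lambda^\perp$. Compactness gives the first assertion.

Now suppose that $D\KN\xi^2\in\Lambda$ for a nonzero form $D$ on $\xi^\perp$. Then $D$ is trace-free. Since $O(n-1)$ acts irreducibly on trace-free forms, $(e^1\wedge e^3)^2-(e^2\wedge e^3)^2\in\Lambda$ for all orthonormal triples. Therefore $(e^1\wedge e^2)^2-\binom n2^{-1}I\in\Lambda$ for all orthonormal pairs. A curvature tensor orthogonal to all of these has constant sectional curvature. So $\Lambda=\{\scal=0\}$ and $K=\{\scal\geq0\}$.
\end{proof}

\begin{lemma}\label{quad}
In each of the cases {\rm(a)--(d)}, if $P=B\KN\nu^2\in K$, then $B\KN B\in\overline{K+\cN}$. Consequently, $R+\mu\,B\KN B\in\cC+\cN$ for all $R\in\cC$ and $\mu\geq0$.
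\end{lemma}

\begin{proof}
The last assertion follows from the first because $\cC$ is open.

(a) Recall that
\[
Q(R)_{ijkl}=\sum_{p,q}\big(R_{ijpq}R_{klpq}+2R_{ipkq}R_{jplq}-2R_{iplq}R_{jpkq}\big).
\]
For tangential $i,j,k$ we have $P_{ijpq}=0$ and $P_{ipkq}=B_{ik}\nu_p\nu_q$. So the tangential part of $Q(P)$ is $B\KN B$. The components of $Q(P)$ with one normal index vanish, since $P$ is invariant under reflection in $\nu^\perp$. Hence $Q(P)\equiv B\KN B$ modulo $\cN$. Let $R(\tau)\in K$ solve the ODE with $R(0)=P$. As $P\in\cN$, we have $\tau^{-1}(R(\tau)-P)\in K+\cN$. Now let $\tau\downarrow0$.

(b) Exchanging $e^i$ and $\nu$ in \eqref{diag} shows that
\[
T_i:=\sum_{j\ne i}b_j(e^i\wedge e^j)^2\in K+\cN .
\]
The Ricci tensor of $P$ restricts to $B$ on $\nu^\perp$, so $b_i\geq0$. Hence $B\KN B=\sum b_iT_i\in K+\cN$.

(c) The open cone $\cC+\cN$ contains $0$, so it is the whole space.

(d) Let $b_1\leq b_2$. Then $b_2\geq0$, because $2\tr B=\scal(P)\geq0$. With $T_2$ as in (b), we have $B\KN B=2b_2T_2\in K+\cN$.
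\end{proof}

The last lemma puts an $\alpha$-approximation into a good gauge. Fix $p\in\p M$. Take Fermi coordinates $(x,t)$ for $g$, centered at $p$, with $g(p)=\delta$. Extend $\tilde g$ smoothly to $t<0$. Let $\bar g$ be the Lipschitz metric which equals $g$ for $t\geq0$ and $\tilde g$ for $t\leq0$. Euclidean balls are denoted by $\BB_r(z)$, or by $\BB_r$ if centered at the origin.

\begin{lemma}\label{gauge}
Suppose that there is an $\alpha$-approximation. Then there are smooth metrics $g_i$ on a fixed ball around the origin, with curvature in $K$, such that $g_i\to\bar g$ in $C^\alpha$ and $|V_{g_i}|$ is bounded uniformly in $i$.
\end{lemma}

\begin{proof}
Extend the approximating metrics by $\tilde g$ to $t<0$. On a small ball $\BB_\rho$ we obtain smooth metrics $g_i'$ with curvature in $K$ which converge to $\bar g$ in $C^\alpha$.

Write $z^k$ for the coordinate functions. The functions $f^k=\Delta_{\bar g}z^k$ are bounded. Choose uniformly bounded smooth functions $f_i^k$ which converge to $f^k$ in every $L^q$, $q<\infty$. Solve $\Delta_{g_i'}y_i^k=f_i^k$ in $\BB_\rho$, with $y_i^k=z^k$ on $\p\BB_\rho$. Put $\mathbf a_i=\sqrt{\det g_i'}\,(g_i')^{-1}$ and $\mathbf a=\sqrt{\det\bar g}\,\bar g^{-1}$. Then
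\[
\p_l\big(\mathbf a_i^{lm}\p_m(y_i^k-z^k)\big)=\big(\sqrt{\det g_i'}\,f_i^k-\sqrt{\det\bar g}\,f^k\big)-\p_l(\mathbf a_i^{lk}-\mathbf a^{lk}).
\]
The first term on the right tends to zero in every $L^q$. It is therefore the divergence of a vector field tending to zero in $C^\alpha$, namely the gradient of its Newtonian potential. The global Schauder estimate for equations in divergence form \cite[Theorems 8.16 and 8.33]{GT} gives $y_i\to\id$ in $C^{1,\alpha}$.

For large $i$, the metric $g_i=(y_i^{-1})^*g_i'$ is thus defined on $\BB_{\rho/2}$, and $V_{g_i}=-f_i\circ y_i^{-1}$. Since $\bar g$ is Lipschitz, $\bar g\circ y_i^{-1}\to\bar g$ in $C^\alpha$. Hence $g_i\to\bar g$ in $C^\alpha$.
\end{proof}

\section{Preserving Curvature Conditions}

In this section, $g$ satisfies $\cC$, and $\{g^s\}_{s\in[0,1]}$ is a smooth family of symmetric two-tensors on the collar. We assume that $g^0=g$, and that $g^s=g$ at each point of $\p M$.

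Let $\beta:\R\to[0,1]$ be smooth and nonincreasing, with $\beta=1$ on $(-\infty,-2]$ and $\beta=0$ on $[-1,\infty)$. Let $\chi(t)$ be a fixed cutoff, equal to $1$ near $0$ and to $0$ near $t_0$. Put
\[
\sigma(t)=\beta(\lambda^{-1}\log t),\qquad S^s=\p_t(g^s-g),
\]
and define
\begin{equation}\label{ghat}
\hat g_\lambda(x,t)=g(x,t)+\chi(t)\int_0^tS^{\sigma(\tau)}(x,\tau)\,d\tau .
\end{equation}
For large $\lambda$, this is a smooth metric which equals $g^1$ for $t\leq e^{-2\lambda}$ and $g$ outside the collar. Since $S^0=0$, the difference $\hat g_\lambda-g$ is $O(e^{-\lambda})$. Its first derivatives are bounded, so $\hat g_\lambda\to g$ in $C^\alpha$ for all $\alpha<1$.

\begin{proposition}\label{deform}
Suppose that, along $\p M$ and for all $s\in[0,1]$,
\[
R_{g^s}\in\cC\qquad\text{and}\qquad(\p_s\p_tg^s)\KN dt^2\in K .
\]
Then $\hat g_\lambda$ satisfies $\cC$ for all sufficiently large $\lambda$. The threshold for $\lambda$ is uniform over families of data which are compact in the $C^\infty$ topology.
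\end{proposition}

\begin{proof}
In the region $\{t\geq e^{-\lambda}\}$, the integral in \eqref{ghat} does not depend on $t$, and its $x$-derivatives are $O(e^{-\lambda})$. So $\hat g_\lambda-g$ is $O(e^{-\lambda})$ in $C^2$, and $\hat g_\lambda$ satisfies $\cC$ there.

Now fix a point with $0<t\leq e^{-\lambda}$, and put $s=\sigma(t)$. We compare the two-jet of $\hat g_\lambda$ at this point with that of $g^s$, keeping $s$ fixed:
\[
\hat g_\lambda=g^s+O(t),\qquad \p_t\hat g_\lambda=\p_tg^s,\qquad \p_t^2\hat g_\lambda=\p_t^2g^s+\sigma'(t)\,\p_s\p_tg^s .
\]
The first two relations also hold for the $x$-derivatives of both sides. By \eqref{coord} and $\sigma'\leq0$,
\[
R_{\hat g_\lambda}=R_{g^s}+\tfrac12|\sigma'(t)|\,(\p_s\p_tg^s)\KN dt^2+O(t).
\]
We evaluate the tensors on the right at $(x,0)$ instead of $(x,t)$, and use $a(\hat g_\lambda(x,t))=a(g(x,0))+O(t)$. This gives
\[
\cR_{\hat g_\lambda}(x,t)\in\cR_{g^s}(x,0)+K+O\big(t+t|\sigma'(t)|\big).
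\]
The error is $O(\lambda^{-1})$. The tensors $\cR_{g^s}(x,0)$ lie in a compact subset of $\cC$, and $\cC+K\subset\cC$. The assertion follows, with uniform constants over compact families.
\end{proof}

The first hypothesis of Proposition \ref{deform} needs to be checked only modulo $\cN$.

\begin{lemma}\label{normal}
Suppose that $R_{g^s}\in\cC+\cN$ along $\p M$ for all $s$. Then there is a smooth family $D_s$ of symmetric two-tensors on $\p M$, with $D_0=0$, such that the curvature of $g^s+t^2D_s$ lies in $\cC$ along $\p M$. If $R_{g^1}\in\cC$ along $\p M$, we can also take $D_1=0$. If the data depend continuously on a parameter in a closed disk, then $D_s$ can be chosen to do so as well.
\end{lemma}

\begin{proof}
Adding $t^2D$ changes the curvature along $\p M$ by $-D\KN dt^2$. For each $(x,s)$, the set of $D$ with $R_{g^s}(x)-D\KN dt^2\in\cC$ is nonempty and convex. A choice which works at one point, and one value of the parameter, also works nearby. Near $s=0$ we use only $D=0$, and likewise near $s=1$ if $R_{g^1}\in\cC$. A partition of unity gives $D_s$.
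\end{proof}

\section{Curvature Conditions under H\"older Limits}

In a good gauge, the cone condition forces the quadratic terms in \eqref{coord} to be negligible on average, or else to have a favorable sign.

\begin{proposition}\label{linear}
Given $\cC$ and $\alpha\in(0,1)$, there is $\eta_0>0$ with the following property. Let $g=\delta+u$ be a smooth metric on $\BB_3$ with curvature in $K$, and suppose that
\[
\|u\|_{C^\alpha(\BB_3)}+\sup_{\BB_3}|V_g|\leq\eta\leq\eta_0 .
\]
Then:
\begin{itemize}
\item[(i)] $\int_{\BB_2}\big(|\pi\cR_g|+|\p u|^2\big)\leq C\eta$;
\item[(ii)] $\int_{\BB_1}|\p u|^2\leq C\eta^2$, provided that $K\neq\{\scal\geq0\}$;
\item[(iii)] $\dist\big(\int\phi^2\cL u,\,K\big)\leq C_\phi\,\eta^2$ for every $\phi\in C_c^\infty(\BB_1)$.
\end{itemize}
The constants do not depend on $g$ or $\eta$, and all integrals are with respect to Lebesgue measure.
\end{proposition}

\begin{proof}
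\emph{Step 1: the scalar curvature.} Put $w=\frac12\log\det g$ and $W^k=V_g^k-g^{ik}\p_iw$. We use
\[
\Gamma^j_{ij}=\p_iw,\qquad \p_kg^{ij}=-\Gamma^i_{kl}g^{lj}-\Gamma^j_{kl}g^{il}
\]
in the coordinate formula for the Ricci tensor. This gives
\begin{equation}\label{scalid}
\scal_g=\p_kW^k-|dw|_g^2+g^{ij}\Gamma^k_{il}\Gamma^l_{jk}.
\end{equation}
Up to errors of size $O(\eta|\p u|)$, we have
\begin{equation}\label{lin1}
\p w=\tfrac12\p\tr u,\qquad V_g=\dv u-\tfrac12\p\tr u,\qquad W=\dv u-\p\tr u .
\end{equation}
Note that $\dv(\dv u-\p\tr u)=\scal(\cL u)$. Moreover,
\[
g^{ij}\Gamma^k_{il}\Gamma^l_{jk}=-\tfrac14|\p u|^2+\tfrac12\p_lu_{ki}\,\p_ku_{li}+O(\eta|\p u|^2).
\]
The middle term can be rewritten using
\[
\p_lu_{ki}\,\p_ku_{li}=|\dv u|^2+\p_l(u_{ki}\p_ku_{li})-\p_k(u_{ki}\p_lu_{li}).
\]
By \eqref{lin1}, $\frac12|\dv u|^2\leq|dw|_g^2+C\eta^2+C\eta|\p u|^2$.

Multiply \eqref{scalid} by $\phi^2$, where $\phi\in C_c^\infty(\BB_3)$, and integrate by parts. We obtain
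\[
\int\phi^2\scal_g\leq\int\phi^2\scal(\cL u)-\big(\tfrac14-C\eta\big)\int\phi^2|\p u|^2+C\eta\int|\phi||\p\phi||\p u|+C_\phi\eta^2 .
\]
For small $\eta_0$, Young's inequality yields
\begin{equation}\label{star}
\int\phi^2\scal_g+\frac18\int\phi^2|\p u|^2\leq\int\phi^2\scal(\cL u)+C_\phi\eta^2 .
\end{equation}
After two integrations by parts, the right side is at most $C_\phi\eta$. Together with Lemma \ref{cone}, this proves (i). If $K=\{\scal\geq0\}$, then \eqref{star} also proves (iii). From now on, $K\ne\{\scal\geq0\}$.

\smallskip
\emph{Step 2: ellipticity.} In $(a(g)-\id)\cL u$, move one derivative outside. Then \eqref{coord} takes the form
\begin{equation}\label{divform}
\cR_g=\cL u+\p_kF^k+G,\qquad |F|\leq C\eta|\p u|,\quad|G|\leq C|\p u|^2 .
\end{equation}
Let $v=\zeta u$, where $\zeta\in C_c^\infty(\BB_2)$ is a fixed cutoff equal to $1$ on $\BB_1$. By (i), \eqref{lin1} and \eqref{divform}, we can write $\pi\cL v=\mu+\p_kH^k$, with $\mu$ and $H$ supported in $\BB_2$ and
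\begin{equation}\label{bounds}
\|\mu\|_{L^1}+\|H\|_{L^2}+\|\dv v-\tfrac12\p\tr v\|_{L^2}\leq C\eta .
\end{equation}

Let $Z=(-\Delta)^{-1}\pi\cL v$ on $\R^n$. Its components are linear combinations of second derivatives of the Newtonian potential of $v$. Hence $\sup_{\BB_2}|Z|\leq C\|v\|_{C^\alpha}\leq C\eta$. It follows that
\[
\|\p Z\|_{L^2}^2=\int\langle\mu+\p_kH^k,Z\rangle\leq C\eta^2+C\eta\|\p Z\|_{L^2},
\]
and so $\|\p Z\|_{L^2}\leq C\eta$.

For a unit vector $\xi$, the map
\[
D\longmapsto\big(\pi(D\KN\xi^2),\ D\xi-\tfrac12(\tr D)\xi\big)
\]
is injective on symmetric forms. Indeed, if the first entry vanishes, then $D=\xi\otimes X+X\otimes\xi$ for some $X$ by Lemma \ref{cone}, and the second entry equals $X$. The Fourier transform of $\cL v$ is $\frac12\hat v\KN\xi^2$. Plancherel's theorem and \eqref{bounds} now give
\[
\|\p v\|_{L^2}\leq C\|\p Z\|_{L^2}+C\|\dv v-\tfrac12\p\tr v\|_{L^2}\leq C\eta .
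\]
This is (ii). Finally, (ii) and \eqref{divform} imply $\int\phi^2\cL u=\int\phi^2\cR_g+O(\eta^2)$ for $\phi\in C_c^\infty(\BB_1)$. The integral on the right lies in $K$, which proves (iii).
\end{proof}

\section{Proof of Main Theorem 1}

\begin{proof}[Proof of (i)]
Fix $p\in\p M$, and let $g_i\to\bar g$ be as in Lemma \ref{gauge}. For small $r>0$, put $u_{i,r}(z)=g_i(rz)-\delta$. Since $\bar g$ is Lipschitz and $\bar g(0)=\delta$, Proposition \ref{linear} applies to $\delta+u_{i,r}$ with $\eta=Cr$, once $i$ is large depending on $r$.

Fix $\phi\in C_c^\infty(\BB_1)$ with $\phi(0)\neq0$. Apply part (iii) of the proposition, let $i\to\infty$, and divide by $r$. In the sense of distributions, we get
\[
\dist\Big(\int\phi^2\cL u_r,\,K\Big)\leq Cr,\qquad u_r(z)=r^{-1}(\bar g(rz)-\delta).
\]
As $r\to0$, the tensors $u_r$ converge uniformly to $\ell+\max\{t,0\}\,S$, where $\ell$ is linear and $S=\p_t(g-\tilde g)(p)$. By \eqref{Aform}, the tangential part of $S$ is $-2B$. So $\cL u_r$ converges to $B\KN\nu^2$ times Lebesgue measure on $\{t=0\}$. Since $K$ is a closed cone, $B\KN\nu^2\in K$ at $p$.
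\end{proof}

\begin{proof}[Proof of (ii)]
Choose a Fermi collar for $g$ contained in $U$ and in the domain of $\tilde g$. Let $g^s=(1-s)g+s\tilde g$. By \eqref{interp} and \eqref{second}, Lemma \ref{normal} applies and gives tensors $D_s$ with $D_0=D_1=0$. Along $\p M$,
\[
\p_s\p_t(g^s+t^2D_s)\KN dt^2=\p_t(\tilde g-g)\KN dt^2=2B\KN\nu^2\in K .
\]
Now apply Proposition \ref{deform} to the family $g^s+t^2D_s$.
\end{proof}

\begin{proof}[Proof of (iii)]
Condition \eqref{first} is necessary by (i). By Lemma \ref{quad} it implies \eqref{second}, so it is sufficient by (ii).
\end{proof}

It remains to verify the explicit conditions listed in the introduction. Let $P=B\KN\nu^2$. We have $\scal(P)=2\tr B$. If $B\geq0$, then $P$ has nonnegative curvature operator by \eqref{diag}. Conversely, weak PIC1 implies nonnegative Ricci curvature, and hence $B\geq0$. For complex vectors $z,w$,
\[
P(z,w,\bar z,\bar w)=B(\zeta,\bar\zeta),\qquad\zeta=\nu(z)w-\nu(w)z .
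\]
If $z,w$ span a totally isotropic plane, then $\zeta$ is isotropic and tangent to $\p M$. For $n\geq4$, every such $\zeta$ occurs. Hence $P$ is weakly PIC exactly when $B(X,X)+B(Y,Y)\geq0$ for all orthonormal tangent vectors $X,Y$.

\section{Proof of Main Theorem 2}

Regard curvature tensors as elements of $\Lambda^2\otimes\Lambda^2$, and let $R\cdot R'\in\Lambda^4\otimes\Lambda^4$ be their wedge product in each factor. Thus $\omega^2\cdot(\omega')^2=(\omega\wedge\omega')^2$. This product does not involve the metric. Put
\[
h(R,R')=\tr(R\cdot R')=\tfrac1{16}\,\delta^{abcd}_{ijkl}\,R_{ab}{}^{ij}R'_{cd}{}^{kl},
\]
where $\delta^{abcd}_{ijkl}$ is the generalized Kronecker symbol. Up to a constant, $h(R,R)$ is the quadratic Gauss--Bonnet integrand. By \eqref{diag},
\begin{equation}\label{null}
\cN\cdot\cN=0,\qquad h\big(B\KN\nu^2,\tfrac12B\KN B\big)=3\sigma_3(B),
\end{equation}
where $\sigma_3$ is the third elementary symmetric function of the eigenvalues.

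The following is a localized form of Lovelock's variation formula \cite{Lov}.

\begin{lemma}\label{variation}
Let $g_r$ be a smooth family of metrics with curvature $R$, and put $\gamma=\p_rg_r$. For every compactly supported smooth $\phi\geq0$,
\[
\Big|\frac{d}{dr}\int\phi\,h(R,R)\,dv\Big|\leq C(n)\int\big(\phi\,|R\cdot R|+|\nabla^2\phi|\,|R|\big)|\gamma|\,dv .
\]
\end{lemma}

\begin{proof}
Put $\Pi^{ab}_{ij}=\delta^{abcd}_{ijkl}R_{cd}{}^{kl}$. By the second Bianchi identity, $\Pi$ is divergence-free in each index. We have
\[
\p_r(R_{ab}{}^i{}_e)=\nabla_a\dot\Gamma^i_{be}-\nabla_b\dot\Gamma^i_{ae},\qquad
\dot\Gamma^i_{be}=\tfrac12(\nabla_b\gamma^i_e+\nabla_e\gamma^i_b-\nabla^i\gamma_{be}).
\]
Therefore
\[
\p_r\,h(R,R)=\tfrac14\Pi^{ab}_{ij}\nabla_a\nabla^j\gamma^i_b-\tfrac18\Pi^{ab}_{ij}R_{ab}{}^{ie}\gamma^j_e .
\]
In the integral of the first term against $\phi$, both derivatives can be moved onto $\phi$. For the second term, let $\gamma$ act as a derivation on the upper indices. Then $\gamma(R\cdot R)=2(\gamma R)\cdot R$, so this term equals $-\frac12\tr\big(\gamma(R\cdot R)\big)$. It is bounded by $C|\gamma||R\cdot R|$, and so is the contribution of the volume form.
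\end{proof}

For suitable cones, this leads to a second necessary condition. It is an average over $s$ of a consequence of \eqref{second}.

\begin{proposition}\label{obstruction}
Suppose that there is $c>0$ such that
\begin{equation}\label{dominated}
|R|\leq c\scal(R)\quad\text{and}\quad|R\cdot R'|\leq c\,h(R,R')\qquad\text{for all }R,R'\in K.
\end{equation}
If there is an $\alpha$-approximation for some $\alpha>\frac23$, then at every point of $\p M$,
\begin{equation}\label{third}
m:=h(B\KN\nu^2,\,R_g+R_{\tilde g})+\sigma_3(B)\geq0 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $p\in\p M$, and let $g_i\to\bar g$ be as in Lemma \ref{gauge}. We work on a slightly smaller ball $\BB$. The constants below are independent of $i$ and $r$.

\smallskip
\emph{Step 1: mollification.} For $z\in\BB$ and small $r$, choose affine coordinates centered at $z$ in which $g_i(z)=\delta$, and rescale by a fixed multiple of $r$. Proposition \ref{linear} then applies with $\eta=Cr^\alpha$. By \eqref{dominated} we have $\Lambda=0$, so for $r\leq r_0$,
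\begin{equation}\label{morrey}
r^{-n}\int_{\BB_r(z)}|R_{g_i}|\leq Cr^{\alpha-2},\qquad r^{-n}\int_{\BB_r(z)}|\p g_i|^2\leq Cr^{2\alpha-2}.
\end{equation}
Taking $r=r_0$ shows that $|R_{g_i}|+|\p g_i|^2$ is bounded in $L^1$ near $\overline\BB$.

Let $\rho_r$ be a standard radial mollifier supported in $\BB_r$, and put $g_{i,r}=g_i*\rho_r$. Then
\begin{equation}\label{moll}
|\p g_{i,r}|+|\p_rg_{i,r}|\leq Cr^{\alpha-1}.
\end{equation}
The operator $\cL$ commutes with convolution. So \eqref{coord} and Jensen's inequality give
\[
|R_{g_{i,r}}-R_{g_i}*\rho_r|\leq C\,|\p g_i|^2*\rho_r .
\]
In particular,
\begin{equation}\label{L1}
\int_\BB|R_{g_{i,r}}|\leq C .
\end{equation}
For $|z-z'|\leq r$ we have $|a(g_{i,r}(z))-a(g_i(z'))|\leq Cr^\alpha$. Hence \eqref{morrey} yields $|\cR_{g_{i,r}}-\cR_{g_i}*\rho_r|\leq Cr^{2\alpha-2}$. Since $K$ is convex,
\begin{equation}\label{almost}
\dist(\cR_{g_{i,r}},K)\leq Cr^{2\alpha-2}.
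\end{equation}

\smallskip
\emph{Step 2: a lower bound.} Fix $0\leq\phi\in C_c^\infty(\BB)$. Write $R=R_{g_{i,r}}$, and set
\[
F_i(r)=\int\phi\,h(R,R)\,dv_{g_{i,r}}.
\]
Since $g_i$ is smooth, $F_i$ is continuous at $r=0$. Moreover, $F_i(0)\geq0$ by \eqref{dominated}.

At each point, write $R=R'+E$, where $R'$ is the nearest point of $K$. Then $|R'|\leq|R|$, and $|E|\leq Cr^{2\alpha-2}$ by \eqref{almost}. Applying \eqref{dominated} to $R'$ gives
\[
|R\cdot R|\leq c\,h(R,R)+Cr^{2\alpha-2}|R| .
\]
By \eqref{L1}, it follows that $\int\phi|R\cdot R|\,dv\leq cF_i(r)+Cr^{2\alpha-2}$. Also, $|\nabla^2\phi|\leq Cr^{\alpha-1}$ by \eqref{moll}. Lemma \ref{variation} now implies
\[
F_i'(r)\geq-C_1r^{\alpha-1}F_i(r)-C_2r^{3\alpha-3}.
\]
Both powers of $r$ are integrable at zero, because $\alpha>\frac23$. Multiplying by $\exp(C_1r^\alpha/\alpha)$ and integrating, we get $F_i(r)\geq-Cr^{3\alpha-2}$.

For fixed $r$, the metrics $g_{i,r}$ converge smoothly to $\bar g_r=\bar g*\rho_r$. Therefore
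\begin{equation}\label{lower}
F(r):=\int\phi\,h(R_{\bar g_r},R_{\bar g_r})\,dv_{\bar g_r}\geq-Cr^{3\alpha-2}.
\end{equation}

\smallskip
\emph{Step 3: the limit of $F(r)$.} Let $\psi(t)=\int\rho_1(x,t)\,dx$ and $s=s(t)=\int_{t/r}^\infty\psi$. As before, put $g^s=(1-s)g+s\tilde g$.

We have $\bar g=\tilde g+\mathbf 1_{\{t>0\}}(g-\tilde g)$ and $g-\tilde g=tS(x)+O(t^2)$. Consider a point $(x,t)$ with $|t|\leq r$. There, the two-jet of $\bar g_r$ agrees up to $O(r)$ with that of $g^s$ at $(x,0)$, with $s$ held fixed, except for the component
\[
\p_t^2\bar g_r=r^{-1}\psi(t/r)\,S(x)+O(1).
\]
The tangential part of $S$ is $-2B$, so
\[
R_{\bar g_r}=R_{g^s}(x,0)+\big(r^{-1}\psi(t/r)B+O(1)\big)\KN dt^2+O(r).
\]
Since $\cN\cdot\cN=0$, this gives
\[
h(R_{\bar g_r},R_{\bar g_r})=2r^{-1}\psi(t/r)\,h\big(B\KN\nu^2,R_{g^s}(x,0)\big)+O(1).
\]
By \eqref{interp} and \eqref{null}, the integral of this expression over $|t|\leq r$ converges to
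\[
2\int_0^1\Big(h\big(B\KN\nu^2,(1-s)R_g+sR_{\tilde g}\big)+3s(1-s)\sigma_3(B)\Big)ds=m .
\]
For $|t|>r$, the curvature of $\bar g_r$ is bounded, and it converges pointwise to that of $\bar g$. Letting $r\to0$ in \eqref{lower}, we conclude that
\[
\int_{\{t\ne0\}}\phi\,h(R_{\bar g},R_{\bar g})\,dv_{\bar g}+\int_{\p M}\phi\,m\geq0 .
\]
Now concentrate the support of $\phi$ near $\{t=0\}$, keeping $\phi|_{\p M}$ fixed and $\phi$ bounded. The first integral tends to zero, and hence $m(p)\geq0$.
\end{proof}

Next we construct the cone. Since $n\geq5$, we can choose numbers
\[
\frac{n-1}{3}<a_1<a_0<\frac{n-2}{2}.
\]
Let $K$ be the closed convex cone generated by
\begin{itemize}
\item[(G1)] the curvature tensors with nonnegative curvature operator, and
\item[(G2)] the tensors $(\id_{\nu^\perp}-a\,w^2)\KN\nu^2$, where $\nu,w$ are any orthonormal covectors and $0\leq a\leq a_0$.
\end{itemize}

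\begin{lemma}\label{example}
The cone $K$ satisfies \eqref{dominated}. Its interior $\cC$ is a curvature cone which contains all positive curvature operators.
\end{lemma}

\begin{proof}
By the triangle inequality, it suffices to prove \eqref{dominated} for generators. The first inequality is clear for (G1). A tensor of type (G2) has bounded norm and scalar curvature $2(n-1-a)\geq n$, so the first inequality holds for it too. In particular, $K$ is not the whole space, and the assertion about $\cC$ follows.

A tensor of type (G1) is a sum of terms $\omega^2$, with $\omega$ a two-form. The product of two such terms is $(\omega\wedge\omega')^2$, whose norm equals its trace.

Let $P=D\KN\nu^2$ be of type (G2), with $D=\sum d_i(e^i)^2$. Let $\omega^T$ be the restriction of $\omega$ to $\nu^\perp$. Then $P\cdot\omega^2=\sum d_i(\nu\wedge e^i\wedge\omega^T)^2$. Its norm is at most $C|\omega^T|^2$, and its trace is
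\[
(n-3)|\omega^T|^2-a|w\wedge\omega^T|^2\geq(n-3-a_0)|\omega^T|^2 .
\]
The last coefficient is positive.

Finally, let $P'=D'\KN(\nu')^2$ also be of type (G2). Then
\[
P\cdot P'=\sum_{i,j}d_id_j'\,(\nu\wedge\nu'\wedge e^i\wedge e'^{\,j})^2 ,
\]
which has norm at most $C|\nu\wedge\nu'|^2$. Suppose that $\nu\wedge\nu'\ne0$, and let $E=\{\nu,\nu'\}^\perp$. Then
\[
h(P,P')=|\nu\wedge\nu'|^2\big(\tr(D|_E)\tr(D'|_E)-\langle D|_E,D'|_E\rangle\big).
\]
Here $D|_E=\id_E-y^2$ and $D'|_E=\id_E-(y')^2$, with $|y|^2,|y'|^2\leq a_0$. The expression in parentheses therefore equals
\[
(n-3)(n-2-|y|^2-|y'|^2)+|y|^2|y'|^2-\langle y,y'\rangle^2\geq(n-3)(n-2-2a_0)>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{T2}]
Let $b=a_1-1>0$, and consider the dumbbell
\[
M=\{(y,z)\in\R^{n-1}\times\R:\ |y|^2\leq1+bz^2-z^4\}.
\]
The radial derivative of $|y|^2-bz^2+z^4$ is positive on $\p M$, since applying the position vector field to it gives $2+2z^4$. So $M$ is a smooth, strictly star-shaped ball.

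Write $\p M$ as $|y|=f(z)$. Its Euclidean principal curvatures are
\[
\mu=\frac1{f\sqrt{1+(f')^2}}\quad(n-2\text{ times}),\qquad \mu_1=-\mu\,\frac{ff''}{1+(f')^2}.
\]
These extend continuously to the two poles, and $\mu$ has a positive lower bound. We have $ff''=b-6z^2-(f')^2\leq b$, so $\mu_1\geq-b\mu$. On the neck $\{z=0\}$, we have $\mu=1$ and $\mu_1=-b$. Thus the Euclidean second fundamental form $A$ satisfies $A\geq\mu(\id-a_1w^2)$ at each point, for some unit $w$. On the neck,
\begin{equation}\label{neck}
\sigma_3(A)=\binom{n-1}3-a_1\binom{n-2}2=\binom{n-2}2\Big(\frac{n-1}3-a_1\Big)<0 .
\end{equation}

For $\kappa>0$, let $g=\big(1+\frac\kappa4(|y|^2+z^2)\big)^{-2}\delta$. This exhibits $M$ as a domain in the sphere of curvature $\kappa$. As $\kappa\to0$, the principal curvatures of $\p M$ converge uniformly to the Euclidean ones. Since $a_1<a_0$, for small $\kappa$ we have at each point $A_g\geq\mu'(\id-a_0w^2)$, for some $\mu'>0$ and some $g$-unit $w$. Hence $A_g\KN\nu^2$ is a positive multiple of a tensor of type (G2) plus a tensor of type (G1). So it lies in $K$.

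Let $M'$ be the closure of the complement of $M$ in the sphere. Since $M$ is strictly star-shaped, a radial diffeomorphism of the sphere takes $M$ to a hemisphere. So there is a diffeomorphism $\iota:M\to M'$ which fixes $\p M$ pointwise. By the uniqueness of collars, we may assume that near $\p M$ the map $\iota$ is reflection along the normal geodesics. Let $\tilde g$ be the pullback of the round metric under $\iota$. Then $\tilde g$ has constant curvature $\kappa$, and $\tilde g=g$ at each point of $\p M$. Moreover, $A_{\tilde g}=-A_g$.

Both metrics satisfy $\cC$, and $B=2A_g$ satisfies \eqref{first}. However,
\[
m=2\kappa\,h(B\KN\nu^2,I)+8\sigma_3(A_g).
\]
By \eqref{neck}, this is negative on the neck when $\kappa$ is small. By Proposition \ref{obstruction} and Lemma \ref{example}, there is no $\alpha$-approximation with $\alpha>\frac23$.
\end{proof}

\section{Proof of Main Theorem 3}

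Fix a collar contained in the prescribed neighborhood of $\p M$. Given $g\in\mathcal X$, pull back the tensor $|dt|_g^{-1}A_g$ from $\p M$ to the collar, and put
\[
g^s=g+2st\,|dt|_g^{-1}A_g .
\]
By \eqref{Aform}, $A_{g^s}=(1-s)A_g$. Along $\p M$,
\[
(\p_s\p_tg^s)\KN dt^2=2|dt|_g\,A_g\KN\nu^2\in K .
\]

Let $R_g^*\in\cC$ be the image of $R_g$ under reflection in $T(\p M)$. This reflection changes the sign of the components with one normal index, and fixes the others. So \eqref{GC} gives
\[
R_{g^s}\equiv\big(1-\tfrac s2\big)R_g+\tfrac s2R_g^*+\tfrac12s(2-s)A_g\KN A_g\pmod{\cN}.
\]
By Lemma \ref{quad}, this lies in $\cC+\cN$. Choose $D_s$ as in Lemma \ref{normal}.

For $\theta\in[0,1]$, let $\hat g_{\lambda,\theta}$ be the metric \eqref{ghat} associated with the family $s\mapsto g^{\theta s}+t^2D_{\theta s}$. By Proposition \ref{deform}, these metrics satisfy $\cC$ for all $\theta$ once $\lambda$ is large. Moreover,
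\[
\hat g_{\lambda,0}=g,\qquad \hat g_{\lambda,\theta}=g\ \text{ on }\p M,\qquad A_{\hat g_{\lambda,\theta}}=(1-\theta)A_g .
\]
Taking $\theta=1$ and letting $\lambda\to\infty$ proves (i).

For (ii), let $z\mapsto g_z\in\mathcal X$ be a continuous family, parametrized by a closed disk of dimension $k\geq0$, with $g_z\in\mathcal X_0$ on the boundary of the disk. By Lemma \ref{normal}, we can choose $D_s$ continuously in $z$. By Proposition \ref{deform}, a single $\lambda$ works for all $(z,\theta)$. The resulting homotopy stays in $\mathcal X$, keeps the boundary of the disk in $\mathcal X_0$, and ends in $\mathcal X_0$. Hence the inclusion is a weak homotopy equivalence. \qed

\end{document}
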